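\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\title{Kummer Elements in Algebras of Degree Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Cor}{Cor}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\maketitle

\begin{abstract}
Belmans and Van den Bergh recently proved that a division algebra $D/F$ of degree five is cyclic, by finding a Kummer element, that is, a noncentral $x$ with $x^5 \in F$. There remains the question of how the different Kummer elements of $D$ are related. In degrees two and three this is answered by chain lemmas, which join any two of them by a sequence of lines. We show that in degree five any finite set of Kummer elements lies on one rational curve of Kummer elements defined over $F$, and that the variety of Kummer elements is retract rational. No assumption is made on the characteristic or on roots of one. Both facts follow from a lifting theorem: in an Azumaya algebra of degree five over a semilocal ring with infinite residue fields, Kummer elements lift modulo the radical.
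\end{abstract}

\section{Introduction}

A quaternion algebra can be written as a symbol $(a,b)$ in many ways, but the ways are easy to compare. By the common slot theorem, one gets from any presentation to any other by changing one entry at a time. It is natural to want something similar for a division algebra $D/F$ of any prime degree $p$.

The question is best phrased using elements. Call $x \in D$ a Kummer element if $x \notin F$ and $x^p \in F$. Albert (\cite{A}, Chapter XI) showed that $D$ is cyclic exactly when it has one. Suppose for the moment that $F$ contains the $p$th roots of one, and call Kummer elements $x,y$ neighbors if $xy = \rho yx$ for a primitive root $\rho$. Then $(sx+ty)^p = s^px^p + t^py^p$, so neighbors are joined by a line of Kummer elements. A chain lemma is the statement that any two Kummer elements are joined by a sequence of neighbors. Rost \cite{R1} proved this for $p = 3$, and Vishne \cite{V} treated the analogous problem in characteristic three.

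Behind a chain lemma lies a geometric question. The Kummer elements are the rational points of a variety $X$. Can any two rational points of $X$ be joined by rational curves defined over $F$? Is $X$ close to being a rational variety? These questions make sense with no roots of one, and a negative answer to the first would rule out a chain lemma. For general $p$ there is Rost's chain lemma for symbols (see \cite{R2}), but it allows one to extend $F$ by degrees prime to $p$, and so it does not compare points over $F$ itself. For $p = 5$, Chapman \cite{C} joined two Kummer elements by a chain when they are in certain special positions. For an arbitrary pair we know of no earlier result with $p \geq 5$.

Until recently it was not even known that $X$ has a rational point when $p = 5$. Belmans and Van den Bergh \cite{BV} have now constructed one. They start with a maximal subfield $L \subset D$ and a Brauer factor set normalized as in Rowen \cite{Ro}, and they finish with an argument of Haile \cite{H}. In the matrix form of $D$ defined by $L$, their element has no nonzero diagonal entry, and in general no zero entry off the diagonal. The Kummer element of a cyclic presentation with maximal subfield $L$ looks quite different, since it has only five nonzero entries. We will see that the second kind of element is a limit of the first. The limit is taken by letting the factor set acquire poles along a divisor where $L$ becomes cyclic.

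This lets us answer the geometric questions for $p = 5$, over every field. Our main result, Theorem~\ref{main}, says that if $A$ is Azumaya of degree five over a semilocal ring with infinite residue fields, then Kummer elements lift from $A$ modulo the radical to $A$. It follows that any finitely many Kummer elements of $D$ are values of a single polynomial $x(t) \in D[t]$ with $x(t)^5 \in F[t]$. It also follows that $X$ is retract rational in the sense of \cite{S} and has weak approximation. When $5$ is invertible, cyclic presentations lift as well.

We should be clear about what is not proved. Our curves are not built from lines between neighbors, so the chain lemma in its strict form remains open in degree five. We also do not know whether $X$ is rational.

\section{Preliminaries}

Throughout, $R$ is a commutative semilocal ring whose residue fields are infinite, $J$ is its Jacobson radical, and $A$ is an Azumaya $R$ algebra of degree five. A bar denotes reduction modulo $J$. Thus $\bar R$ is a finite product of fields, and choices over $\bar R$ can be made one field at a time. We write the reduced characteristic polynomial of $x \in A$ as
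$$Z^5 - s_1(x)Z^4 + s_2(x)Z^3 - s_3(x)Z^2 + s_4(x)Z - \Nrd(x).$$
We say $x$ is a \emph{Kummer element} if $s_1(x) = \dots = s_4(x) = 0$, $\Nrd(x)$ is a unit, and $1,x,\dots,x^4$ are linearly independent modulo each maximal ideal. Then $x^5 = \Nrd(x)$. For a division algebra this is the definition in the introduction. Note that the last two conditions only involve $\bar x$.

By a maximal \'etale subalgebra we mean $L = R[g] \subset A$, where the reduced characteristic polynomial of $g$ has unit discriminant. Over an infinite field these are all the \'etale subalgebras of dimension five. By lifting $g$, any maximal \'etale subalgebra of $\bar A$ lifts to $A$. We call an automorphism of $L$ a \emph{five cycle} if it permutes the five points of each geometric fiber cyclically. We need Albert's criterion in the following form.

\begin{lemma} \label{albert}
Let $R = k$ be a field and $x \in A$ a Kummer element. Then conjugation by $x$ preserves some maximal \'etale subalgebra, and acts on it as a five cycle.
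\end{lemma}

\begin{proof}
Set $c = x^5$. If $A$ is split, then $x$ is conjugate to the companion matrix of $Z^5 - c$, for which the diagonal algebra works. Otherwise $A$ is a division algebra.

In characteristic five, $\delta(y) = xyx^{-1} - y$ is a nonzero nilpotent operator. Choose $y$ with $\delta(y) \neq 0 = \delta^2(y)$ and put $g = y\delta(y)^{-1}$. Then $xgx^{-1} = g+1$ and we take $k(g)$.

In any other characteristic let $k' = k(\rho)$, where $\rho$ is a primitive fifth root of one. By Noether--Skolem, $A_{k'}$ is a cyclic algebra $(\chi',c)$. Since $[k':k]$ is prime to five, the projection formula shows that $A \cong (\chi,c)$ for a multiple $\chi$ of $\Cor(\chi')$. The standard generator of $(\chi,c)$ has the required property, and it is conjugate to $x$ by Noether--Skolem again.
\end{proof}

Fix a maximal \'etale $L \subset A$. After a faithfully flat \'etale extension, $A$ becomes a matrix algebra and $L$ becomes the diagonal. Thus $y \in L$ has coordinates $y_i$ and $w \in A$ has entries $w_{ij}$. We write $\epsilon_i$ for the diagonal idempotents. Locally, two such identifications differ by conjugation by a monomial matrix. Hence any formula in the entries which is equivariant for monomial matrices descends to $R$.

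The ring $L \otimes_R L$ acts on $A$ by $(y \otimes y') \circ w = ywy'$. In coordinates this is the entrywise product, $(z \circ w)_{ij} = z_{ij}w_{ij}$. We can write $L \otimes_R L = L \times P$, where $P$ has the coordinates $z_{ij}$ with $i \neq j$. Exchanging the two factors gives an involution $z \mapsto z^t$ of $P$. There is a matching decomposition $A = L \oplus A_0$, where $A_0$ consists of the elements with zero diagonal. The next lemma is Rowen's normalization \cite{Ro}, and the formula is that of \cite{BV}, Lemma 2.

\begin{lemma} \label{normal}
There is a $v^0 \in A_0$ with $v^0_{ij}v^0_{ji} = 1$ for all $i \neq j$. It is a basis of $A_0$ over $P$.
\end{lemma}

\begin{proof}
$A$ is an invertible module over the semilocal ring $L \otimes_R L$, so it has a basis $w$. All entries of $w$ are units. The expressions
$$\beta_{ij} = w_{ij}w_{ji}, \qquad \eta_{ij} = \prod_k \frac{w_{ij}w_{jk}}{w_{ik}}$$
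are unchanged by diagonal conjugation and commute with permutations, so they define units $\beta,\eta$ of $L \otimes_R L$. We have $\eta_{ij}\eta_{ji} = \beta_{ij}^5$. Let $v^0$ be the component in $A_0$ of $(\eta\beta^{-3}) \circ w$. Then $v^0_{ij}v^0_{ji} = \beta_{ij}^{5-6+1} = 1$. It is a basis because its entries off the diagonal are units.
\end{proof}

We next review the computation at the heart of \cite{BV}, Lemmas 4 and 5. It is valid after any extension of scalars, and we will use it over a ring $R[1/e]$. Suppose $v$ has zero diagonal and $v_{ij}v_{ji} = 1$ for $i \neq j$. Define a trilinear form on $L$ by
$$T_v(a,b,c) = \Trd\big((avb - bva)vcv\big).$$
Its values on the idempotents are
\begin{equation} \label{Tv}
T_v(\epsilon_i,\epsilon_j,\epsilon_k) = v_{ij}v_{jk}v_{ki} - v_{ji}v_{ik}v_{kj},
\end{equation}
and so $T_v$ is alternating. For a pair $a,b \in L$ we use the brackets $[i,j] = a_ib_j - a_jb_i$. The element $avb - bva$ has entries $[i,j]v_{ij}$, and so it only depends on $a \wedge b$.

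\begin{lemma} \label{three}
Let $a,b \in L$ with $a$ a unit. Assume $\Tr(a) = \Tr(b) = 0$ and $T_v(a,b,L) = 0$. Then $x = (avb-bva)a^{-1}$ satisfies $s_1(x) = s_2(x) = s_3(x) = 0$.
\end{lemma}

\begin{proof}
Put $t = b/a$, so that $x_{ij} = a_i(t_j - t_i)v_{ij}$. Recall that $s_r$ is the sum of the principal minors of size $r$. The diagonal of $x$ is zero, so $s_1(x) = 0$ and
$$s_2(x) = \sum_{i<j} a_ia_j(t_j-t_i)^2 = \Tr(a)\Tr(at^2) - \Tr(b)^2 = 0.$$
Only the two three cycles contribute to a principal minor of size three. By (\ref{Tv}) and the Vandermonde determinant,
\begin{align*}
s_3(x) &= \sum_{i<j<k} a_ia_ja_k(t_j-t_i)(t_k-t_j)(t_i-t_k)\,T_v(\epsilon_i,\epsilon_j,\epsilon_k)\\
&= -T_v(a,at,at^2) = 0. \qedhere
\end{align*}
\end{proof}

\section{The Cyclic Limit}

When $v$ acquires poles, $T_v$ will degenerate to a form with only five terms. In this section we study such forms, and make the choices needed to control the degeneration.

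Let $k$ be an infinite field, $L$ an \'etale $k$ algebra of dimension five, and $\sigma$ a five cycle of $L$. We number the coordinates by $\Z/5\Z$ so that $\sigma(y)_i = y_{i+1}$. The Galois group of $k$ commutes with $\sigma$, so it acts on the indices by translations. Thus a formula for coordinates which commutes with translation defines an element of $L$. Let $H \subset L$ be the kernel of the trace.

There are $a^0,b^0 \in H$ whose brackets $[i,j]$ are nonzero for all $i \neq j$. Indeed, this is an open condition on $H \times H$, so it is enough to satisfy it over the algebraic closure. There we choose distinct $t_i$ and take $a^0_i = \prod_{j \neq i}(t_i-t_j)^{-1}$ and $b^0_i = t_ia^0_i$. Fix such a pair over $k$, let $W$ be its span, and define a unit $d \in L$ by $d_i = [i,i+1]$. For any unit $\ell \in W$ we define $\gamma, \nu, \alpha \in L$ by
\begin{equation} \label{data}
\gamma_i = \frac{\ell_i}{d_{i-1}d_i}, \qquad
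\nu_i = \frac{[i-1,i+1]}{\ell_i}, \qquad
\alpha_i = \sum_j \nu_j\,[i,j].
\end{equation}

\begin{lemma} \label{choice}
There is a unit $\ell \in W$ such that $\gamma \notin k$ and $\alpha$ is a unit.
\end{lemma}

\begin{proof}
The conditions are open, so we need only show that each is nonempty over the algebraic closure. Since the brackets are nonzero, the coordinates $\ell_j$ are nonzero and pairwise nonproportional linear forms on $W$. The map $\ell \mapsto \gamma$ is linear and injective on the plane $W$, so its image does not consist of scalars. Finally,
$$\alpha_i = \sum_{j \neq i} \frac{[j-1,j+1]\,[i,j]}{\ell_j}$$
has a pole along each line $\ell_j = 0$ with $j \neq i$. Thus it is a nonzero rational function of $\ell$.
\end{proof}

Fix such an $\ell$. Let $T^0$ be the alternating trilinear form on $L$ with
\begin{equation} \label{T0}
T^0(\epsilon_{i-1},\epsilon_i,\epsilon_{i+1}) = \gamma_i, \qquad
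T^0(\epsilon_i,\epsilon_{i+1},\epsilon_{i+3}) = 0.
\end{equation}
Each of the ten triples of indices is of exactly one of these two kinds.

\begin{lemma} \label{limit}
\begin{enumerate}[label=(\alph*)]
\item $T^0(a^0,b^0,L) = 0$.
\item The restriction of $T^0$ to $H$ is nonzero.
\item If $y \in L$ and $T^0(y,L,L) = 0$, then $y = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we compute
$$T^0(a^0,b^0,\epsilon_i) = \gamma_{i-1}[i-2,i-1] - \gamma_i[i-1,i+1] + \gamma_{i+1}[i+1,i+2].$$
After multiplication by $d_{i-1}d_i$ this becomes
$$\ell_{i-1}[i,i+1] - \ell_i[i-1,i+1] + \ell_{i+1}[i-1,i].$$
This is a minor of the matrix with columns $\ell,a^0,b^0$, and it vanishes because $\ell \in W$. Part (b) follows from $\gamma \notin k$ and
$$T^0(\epsilon_{i+1}-\epsilon_i,\ \epsilon_{i+2}-\epsilon_i,\ \epsilon_{i+3}-\epsilon_i) = \gamma_{i+2} - \gamma_{i+1}.$$
Part (c) follows from $T^0(\epsilon_{i-1},y,\epsilon_{i+1}) = \gamma_iy_i$.
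\end{proof}

\section{Semilocal $R$}

We return to a general $R$. Suppose $x_0 \in \bar A$ is a Kummer element. Applying Lemma~\ref{albert} over each residue field and lifting, we get a maximal \'etale $L \subset A$ such that conjugation by $x_0$ induces a five cycle $\sigma_0$ of $\bar L$. If $\sigma_0$ lifted to $L$ it would be easy to lift $x_0$, but we have no control over the Galois group of $L$. The point of the next result is that it suffices to lift $\sigma_0$ along one divisor.

\begin{proposition} \label{divisor}
Let $x_0$, $L$ and $\sigma_0$ be as above. Assume there is an $e \in J$, not a zero divisor, such that $\sigma_0$ lifts to a five cycle $\sigma$ of $L/eL$. Then $x_0$ lifts to a Kummer element of $A$.
\end{proposition}

\begin{proof}
We compute with matrices over the strict henselization $R'$ of $R$ at an arbitrary maximal ideal. Since $R'/eR'$ is local, we can number the coordinates so that $\sigma(y)_i = y_{i+1}$. By faithful flatness, an element of $R[1/e]$ or $A[1/e]$ lies in $R$ or $A$ if it has no denominator over each such $R'$.

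The nonzero entries of $x_0$ are in the positions $(i,i+1)$. Apply the previous section to $\bar L$ and $\sigma_0$, over each residue field. We get $a^0,b^0,W,d,\ell,\gamma,\nu,\alpha$ and $T^0$. Define units of $\bar A$ by
\begin{equation} \label{uw}
u^0 = d^{-1}x_0\alpha, \qquad w^0 = u^0\gamma^{-1}u^0.
\end{equation}
The nonzero entries of $u^0$ are in the positions $(i,i+1)$, and we call them $u^0_i$. Those of $w^0$ are in the positions $(i,i+2)$, and we call them $w^0_i$. By definition,
\begin{equation} \label{w}
w^0_{i-1} = u^0_{i-1}u^0_i/\gamma_i.
\end{equation}

We begin by constructing $v$. The five cycle $\sigma$ splits $P/eP$ into four factors, according to the value of $j - i$. Idempotents lift modulo nilpotent ideals, so there is an $\iota \in P$ such that, modulo $e^2$, we have $\iota_{ij} \equiv 1$ for $j = i-1$ and $\iota_{ij} \equiv 0$ otherwise. Put $h = 1 - \iota + e\iota$. Then $h_{i,i-1} \in e(1+eR')$, and all other $h_{ij}$ lie in $1 + eR'$.

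Let $v^0$ be as in Lemma~\ref{normal}. Since it is a basis of $A_0$, there is a unit $\bar z \in \bar P$ which is $1$ in the positions $(i,i-1)$ and $(i,i-2)$, and such that $\bar z \circ \bar v^0$ agrees with $u^0 + w^0$ in the positions $(i,i+1)$ and $(i,i+2)$. Lift $\bar z$ to a unit $z \in P$ and set
$$v = \frac{hz}{(hz)^t} \circ v^0 \in A[1/e].$$
Then $v$ has zero diagonal, $v_{ij}v_{ji} = 1$ for $i \neq j$, and
\begin{equation} \label{v}
v_{i,i+1} = u_i/e, \qquad v_{i,i+2} = w_i,
\end{equation}
where $u_i,w_i$ are units of $R'$ with residues $u^0_i,w^0_i$. In particular $ev \in A$.

Next we find a plane to which Lemma~\ref{three} applies. Put $T = e^2T_v$. By (\ref{Tv}) and (\ref{v}),
\begin{align*}
T(\epsilon_{i-1},\epsilon_i,\epsilon_{i+1}) &= \frac{u_{i-1}u_i}{w_{i-1}} - e^4\frac{w_{i-1}}{u_{i-1}u_i},\\
T(\epsilon_i,\epsilon_{i+1},\epsilon_{i+3}) &= e\,u_iw_{i+1}w_{i+3} - \frac{e^3}{u_iw_{i+1}w_{i+3}}.
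\end{align*}
Thus $T$ is an alternating form on $L$ with values in $R$, and by (\ref{w}) its reduction is $T^0$.

Write $L = H \oplus Rg$, where $H$ is the kernel of the trace and $\Tr(g) = 1$. The module $H$ is free of rank four. Let $\Omega$ be a basis of $\bigwedge^4H^*$. There is a unique $p \in H$ such that the restriction of $T$ to $H$ is $\Omega(p,-,-,-)$, and then $T(p,H,H) = 0$. By Lemma~\ref{limit}(b), $p$ is nonzero over each residue field. By Lemma~\ref{limit}(a), $\bar\Omega(\bar p,a^0,b^0,-) = 0$, which says that $\bar p \in W$. We can therefore choose $q^0 \in W$ with
$$\bar p \wedge q^0 = a^0 \wedge b^0.$$

Consider the linear form $\phi(y) = T(p,y,g)$ on $H$. If $\phi$ vanished over some residue field, then so would $T(p,L,L)$, contrary to Lemma~\ref{limit}(c). Thus $\phi: H \to R$ is onto, and its kernel maps onto the kernel of $\bar\phi$. By Lemma~\ref{limit}(a) we have $\bar\phi(q^0) = 0$, so $q^0$ lifts to $q \in H$ with $\phi(q) = 0$. We now have
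\begin{equation} \label{plane}
\Tr(p) = \Tr(q) = 0, \qquad T_v(p,q,L) = 0.
\end{equation}
From here on $[i,j]$ denotes the brackets of $p,q$. They reduce to the brackets of $a^0,b^0$.

It remains to choose a basis of this plane. Set
$$M = e(pvq - qvp) \in A.$$
This element has zero diagonal, $M_{i,i+1} = [i,i+1]u_i$, and all its other entries are divisible by $e$. Thus $\bar M = du^0$. In particular $M$ is a unit, and $\Nrd(M)$ has residue $\prod_i d_iu^0_i$.

Let $\Delta_i$ be the principal minor of $M$ which omits the index $i$. In its expansion there is just one term with three factors in positions $(j,j+1)$, coming from the cycle $(i+1,\ i+2,\ i+3,\ i-1)$. Every other term has at least two factors divisible by $e$. Hence
$$\Delta_i \equiv -M_{i+1,i+2}\,M_{i+2,i+3}\,M_{i+3,i+4} \cdot e\,[i-1,i+1]\,w_{i-1} \pmod{e^2}.$$
By (\ref{data}) and (\ref{w}) we have $w^0_{i-1} = (d_{i-1}u^0_{i-1})(d_iu^0_i)/\ell_i$. It follows that $\Delta_i/e$ lies in $R'$ and has residue $-\Nrd(\bar M)\nu_i$. The diagonal entries of $M^{-1}$ are the $\Delta_i/\Nrd(M)$. Thus
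$$\psi(y) = -\Trd(yM^{-1})/e$$
defines a linear form $\psi: L \to R$, whose reduction is $y \mapsto \Tr(\nu y)$.

Put $a = \psi(q)p - \psi(p)q$. Then $\psi(a) = 0$, and the coordinates of $\bar a$ are the sums $\sum_j \nu_j[i,j]$. That is, $\bar a = \alpha$, and so $a$ is a unit. In particular $\psi(p)$ and $\psi(q)$ generate the unit ideal, so there is a $b \in Rp + Rq$ with $a \wedge b = p \wedge q$. We claim that
$$x = Ma^{-1} = e(avb - bva)a^{-1} \in A$$
is the element we want. By (\ref{plane}) and Lemma~\ref{three}, the coefficients $s_1(x)$, $s_2(x)$ and $s_3(x)$ vanish in $R[1/e]$, and hence in $R$. Also
$$s_4(x) = \Nrd(x)\Trd(x^{-1}) = \Nrd(x)\Trd(aM^{-1}) = -e\Nrd(x)\psi(a) = 0.$$
Finally, $\bar x = du^0\alpha^{-1} = x_0$ by (\ref{uw}). Thus $x$ is a Kummer element lifting $x_0$.
\end{proof}

The divisor required above can always be supplied by a resolvent polynomial. Replacing a subvariety by a hypersurface in this way is a familiar device. It is used, for example, to study blowups of uniformly rational varieties in \cite{BB}. This brings us to the main result.

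\begin{theorem} \label{main}
Let $R$ be a semilocal ring with infinite residue fields and Jacobson radical $J$. Let $A$ be an Azumaya $R$ algebra of degree five. Then every Kummer element of $A/JA$ is the image of a Kummer element of $A$.
\end{theorem}

\begin{proof}
Let $x_0$, $L$ and $\sigma_0$ be as at the start of this section. The five cycles of $L$ are represented by a finite \'etale $R$ algebra $S$ of rank $24$. That is, for any $R$ algebra $R_1$, the homomorphisms $S \to R_1$ correspond to the five cycles of $L \otimes_R R_1$. Because the residue fields are infinite, $S$ has a single generator, and so $S = R[\Theta]/(f)$ with $f$ monic. The five cycle $\sigma_0$ corresponds to a root of $f$ in $\bar R$. Lift this root to any $\theta \in R$.

Let $\pi: R[\Theta] \to R$ send $\Theta$ to $\theta$, and let $R_1$ be obtained from $R[\Theta]$ by inverting all elements whose image under $\pi$ is a unit. Then $R_1$ is semilocal, and $\pi: R_1 \to R$ is an isomorphism modulo the radicals. Set $e = f(\Theta) \in R_1$. Since $f$ is monic, $e$ is not a zero divisor. Since $f(\theta) \in J$, $e$ is in the radical of $R_1$. The natural map $S \to R_1/eR_1$ defines a five cycle of $L \otimes_R (R_1/eR_1)$ which lifts $\sigma_0$. By Proposition~\ref{divisor}, $x_0$ lifts to a Kummer element of $A \otimes_R R_1$. Its image under $\pi$ is a Kummer element of $A$ lifting $x_0$.
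\end{proof}

\section{Applications and Examples}

We get our applications by choosing $R$. We begin with the question from the introduction.

\begin{corollary} \label{curve}
Let $D$ be a central division algebra of degree five over any field $F$. Let $x_1,\dots,x_r \in D$ be Kummer elements and let $t_1,\dots,t_r \in F$ be distinct. Then there is an $x(t) \in D[t]$ with $x(t)^5 \in F[t]$ and $x(t_i) = x_i$ for all $i$.
\end{corollary}

\begin{proof}
The field $F$ is infinite because $D$ exists. Let $R$ be the semilocal ring of $F[t]$ at the $t_i$, and apply Theorem~\ref{main} to $D \otimes_F R$. The resulting element has a denominator $g \in F[t]$ which is nonzero at each $t_i$. Replacing $g$ by a multiple, we may assume that all $g(t_i) = 1$. Now multiply by $g$.
\end{proof}

In particular, any two Kummer elements of $D$ are $R$-equivalent in the sense of Manin.

Next let $A$ be any central simple algebra of degree five over a field $F$, and view $A$ as an affine space of dimension $25$. The conditions defining a Kummer element define a locally closed subscheme $X \subset A$. On the regular matrices, the characteristic polynomial is a smooth map whose geometric fibers are single conjugacy classes. Over the algebraic closure, $X$ is the inverse image of the curve of polynomials $Z^5 - c$ with $c \neq 0$. Thus $X$ is smooth and geometrically integral of dimension $21$.

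\begin{corollary} \label{retract}
There is a rational map $r: A \dashrightarrow X$ over $F$, defined at the generic point of $X$, which restricts to the identity on $X$. Thus $X$ is retract rational. If $F_1,\dots,F_m$ are the completions of $F$ at inequivalent nontrivial absolute values, then $X(F)$ is dense in $\prod_i X(F_i)$.
\end{corollary}

\begin{proof}
This is the passage from lifting to retract rationality in \cite{S}. Let $R$ be the local ring of the affine space $A$ at the generic point of $X$. Its residue field $F(X)$ is infinite. By Theorem~\ref{main} the generic Kummer element lifts to a point of $X(R)$, and such a point is a map $r$ as required.

For the last statement, let $x_i \in X(F_i)$. Since $X$ is smooth and geometrically integral, after a small change we may assume that $r$ is defined at each $x_i$, and then $r(x_i) = x_i$. Choose $y \in A$ close to all the $x_i$. Then $r(y) \in X(F)$ is close to all of them too.
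\end{proof}

One can also lift the cyclic extension along with the Kummer element. For $\chi \in H^1(R,\Z/5\Z)$ and $c \in R^*$, let $(\chi,c)$ be the associated cyclic algebra.

\begin{corollary} \label{cyclic}
Let $R$ and $A$ be as in Theorem~\ref{main}, and assume $5$ is a unit of $R$. If $\bar A \cong (\chi_0,c_0)$, then $A \cong (\chi,c)$ for some $\chi$ and $c$ which reduce to $\chi_0$ and $c_0$. In particular $A$ is cyclic.
\end{corollary}

\begin{proof}
Let $x_0 \in \bar A$ be the standard generator, with $x_0^5 = c_0$, and let $L_0 \subset \bar A$ be the Galois algebra of $\chi_0$. Lift $x_0$ to a Kummer element $x$ and set $c = x^5$. Let $R_1 = R[\rho]$ be the \'etale algebra of rank four defined by the fifth cyclotomic polynomial, and $A_1 = A \otimes_R R_1$.

By Kummer theory $L_0 \otimes_R R_1$ contains a unit $y_0$ with $x_0y_0x_0^{-1} = \rho y_0$. The algebra $A_1$ is the direct sum of the eigenspaces for conjugation by $x$, so $y_0$ lifts to a unit $y$ with $xyx^{-1} = \rho y$. By Nakayama's lemma $x$ and $y$ generate $A_1$, and so $y^5$ is central. Thus $A_1 \cong (\chi_1,c)$, where $\chi_1$ reduces to the restriction of $\chi_0$.

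Set $\chi = -\Cor(\chi_1)$. Since $-4 \equiv 1$ modulo $5$, the character $\chi$ reduces to $\chi_0$, and the projection formula shows that $A$ and $(\chi,c)$ have the same Brauer class. Over a semilocal ring, Azumaya algebras of the same degree and Brauer class are isomorphic. The last statement follows because $\bar A$ is cyclic, by Theorem A of \cite{BV}.
\end{proof}

For example, suppose $F$ has characteristic not five and a division algebra $D/F$ has two presentations $(\chi_0,c_0)$ and $(\chi_1,c_1)$ of degree five. Take $R$ to be the semilocal ring of $F[t]$ at $0$ and $1$. Then there is one cyclic presentation of $D \otimes_F F(t)$ which specializes to the first at $t = 0$ and to the second at $t = 1$. In particular, any two cyclic maximal subfields of $D$ are fibers of a single cyclic cover of the line whose function field splits $D$.

Finally, Theorem~\ref{main} really depends on the degree. Define Kummer elements in degree $n$ in the same way, and suppose the theorem held in degree $n$. The generic division algebra of degree $n$ over $\C$ has an Azumaya order over a local ring with residue field $\C$. The residue algebra is $M_n(\C)$, which has Kummer elements. Lifting one would make the generic division algebra cyclic. By Amitsur's theorem \cite{Am} this is false when $n$ is divisible by $8$ or by the square of an odd prime. For a prime $n \geq 7$ it is not known whether this algebra is cyclic.

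\end{document}
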